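\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\let\eps\varepsilon
\def\C{\mathcal{C}}
\def\H{\mathbb{H}}
\def\M{\mathcal{M}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\Z{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}

\title[Periodic monotone cellular automata]{Universality and its limits for periodic monotone cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

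\begin{abstract}
The universality theorem for monotone cellular automata classifies two-state, translation-invariant growth rules on $\Z^d$ by their action on half-spaces. We study the same question on an arbitrary periodic lattice, and with any finite number of states. In two dimensions we prove that every such automaton either has a non-trivial phase transition or has critical length at most $\exp(p^{-O(1)})$, and that its action on half-planes decides which. Below this bound there are infinitely many new universality classes. In five dimensions the half-space principle is false: two automata can act identically on every half-space while one has polynomial critical length and the other does not percolate at small densities. It is moreover undecidable whether the critical length is polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universality theorem of Balister, Bollob\'as, Morris and Smith~\cite{BBMSlower,BBMSupper,BBMSsub} says that the growth of a sparse random set under a monotone cellular automaton on $\Z^d$ follows one of $d+1$ patterns, and that the pattern can be read off from the action of the automaton on half-spaces. The theorem allows the local rule to be arbitrary, but it assumes that there are only two states and that all vertices are translates of one another. In this paper we remove these assumptions. We show that in the plane half-spaces still determine whether there is a phase transition, and that in high dimensions they do not.

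Bootstrap percolation was introduced by Chalupa, Leath and Reich~\cite{CLR} as a model of a disordered magnet. Many of the lattices on which one would like to study it, such as the honeycomb, kagome and diamond lattices, have several vertices in each unit cell, and many growth models pass through several stages of infection. The following definition covers both situations. We write $[m] = \{1,\dots,m\}$, and call $x$ the \emph{site} and $i$ the \emph{type} of the vertex $(x,i) \in \Z^d \times [m]$.

\begin{definition}\label{def:family}
A \emph{periodic update family} is a sequence $\U = (\U_1,\dots,\U_m)$, where each $\U_i$ is a finite collection of finite, non-empty subsets of $\Z^d \times [m]$, called \emph{rules}. A set $D$ of vertices is \emph{closed} if $(x,i) \in D$ whenever $x + X \subset D$ for some $X \in \U_i$, where translations act on sites only. The \emph{closure} $[A]$ of a set $A$ of \emph{infected} vertices is the smallest closed set containing $A$.
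\end{definition}

The case $m = 1$ is the $\U$-bootstrap process of Bollob\'as, Smith and Uzzell~\cite{BSU}. A monotone automaton with states $0 < 1 < \dots < m$, in which states never decrease and the zero configuration is fixed, is obtained by giving type $j$ to the sites whose state is at least $j$.

Let $A$ contain each vertex independently with probability $p$, and say that $A$ \emph{percolates} if $[A]$ is the whole vertex set. We write $p_c(\Z^d,\U)$ for the infimum of the $p$ for which percolation has probability at least $1/2$ on $\Z^d$, and define the \emph{critical length} by
\[
L_c(\U,p) := \sup\big\{ n : \P_p\big( A \text{ percolates on the torus } \Z_n^d \big) \le 1/2 \big\}.
\]
For $m = 1$, the universality theorem states that either $p_c(\Z^d,\U) > 0$, or $L_c$ is a polynomial in $1/p$, or $L_c$ is a tower of at most $d-1$ exponentials of such a polynomial. Its two-dimensional case is due to Bollob\'as, Smith and Uzzell~\cite{BSU} and to Balister, Bollob\'as, Przykucki and Smith~\cite{BBPS}, and the exponents of critical planar families were found in~\cite{BDMS}.

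When $m \ge 2$, some types may fill the lattice while others are blocked, so a half-space has to be tested against several backgrounds. Call a set of types $a \subset [m]$ \emph{closed} if $\Z^d \times a$ is closed, and a \emph{phase} if in addition $a \ne [m]$. The empty set is always a phase. For a unit vector $u$, set $\H_u := \{ x \in \Z^d : \<x,u\> < 0 \}$. The \emph{stable set} $\S_a$ of a phase $a$ consists of those $u$ for which $\<x,u\>$ is bounded above on the vertices $(x,i)$ with $i \notin a$ in the closure of
\[
(\Z^d \times a) \cup (\H_u \times [m]).
\]

\begin{definition}\label{def:classes}
A periodic update family is:
\begin{itemize}
\item \emph{subcritical} if, for some phase $a$, the interior of $\S_a$ meets every open hemisphere;
\item \emph{critical} if it is not subcritical and, for some phase $a$, the set $\S_a$ meets every open hemisphere;
\item \emph{supercritical} otherwise.
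\end{itemize}
It is \emph{strongly supercritical} if each $\S_a$ is disjoint from some closed hemisphere.
\end{definition}

For $m = 1$ these three classes are those of~\cite{BSU,BBMSlower}. We shall see that the stable sets are explicit finite unions of rational polyhedral cones, so the class of a family can be computed. Our main positive result is as follows.

\begin{theorem}\label{thm:plane}
Let $\U$ be a two-dimensional periodic update family.
\begin{itemize}
\item[$(a)$] If $\U$ is subcritical, then $p_c(\Z^2,\U) > 0$.
\item[$(b)$] If $\U$ is not subcritical, then $p_c(\Z^2,\U) = 0$ and $L_c(\U,p) \le \exp(p^{-O(1)})$.
\item[$(c)$] If $\U$ is critical, then $L_c(\U,p) = \exp(p^{-\Theta(1)})$.
\item[$(d)$] If $\U$ is strongly supercritical, then $L_c(\U,p) \le \exp\big( (\log 1/p)^{O(1)} \big)$.
\end{itemize}
\end{theorem}

Thus no number of intermediate states can produce a double exponential in the plane. The bound in~$(d)$, however, cannot be replaced by a polynomial. One extra state already creates a new universality class, and further states create infinitely many.

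\begin{theorem}\label{thm:classes}
For each $k \ge 2$ there is a strongly supercritical planar family $\Q_k$, with $k+1$ totally ordered states, such that
\[
(\log 1/p)^{k - o(1)} \le \log L_c(\Q_k,p) = O\big( (\log 1/p)^{2^{k-1}} \big).
\]
Moreover, $L_c(\Q_2,p) = \exp\big( \Theta( (\log 1/p)^2 ) \big)$.
\end{theorem}

In view of Theorem~\ref{thm:plane} and the universality theorem, one would expect half-spaces to decide whether $p_c > 0$ for every periodic family. This is false.

\begin{theorem}\label{thm:five}
There are five-dimensional periodic families $\U$ and $\U'$, each with two types and with no phase other than $\emptyset$, such that the closure of $\H_u \times [2]$ is the same under $\U$ and $\U'$ for every $u$, both families are supercritical, and
\[
p_c(\Z^5,\U) > 0, \qquad \text{while} \qquad L_c(\U',p) \le p^{-O(1)}.
\]
\end{theorem}

For $m = 1$ the exponent of the critical length is uncomputable in general (see~\cite[Section~1]{BBMSlower}), but the universality class is computable. Our last theorem shows that for periodic families no computable invariant can take the place of the stable set.

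\begin{theorem}\label{thm:undec}
There is no algorithm that decides, given a five-dimensional periodic update family $\U$, whether $L_c(\U,p) \le p^{-O(1)}$.
\end{theorem}

These results fall short of a complete classification. For planar families that are supercritical but not strongly supercritical we have only the upper bound in Theorem~\ref{thm:plane}$(b)$. We also do not know whether the criterion for $p_c > 0$ remains valid in dimensions three and four, or whether that property is decidable in general.

Sections~\ref{sec:games} and~\ref{sec:outline} contain a description of the stable sets and an outline of the proofs, which occupy Sections~\ref{sec:sub}--\ref{sec:undec}. We first discuss two related topics.

\subsection{The two-neighbour model on Cayley graphs}

On $\Z^d$ the critical probability of the $r$-neighbour model is always $0$ or $1$, by the theorems of van Enter~\cite{vE} and Schonmann~\cite{Sch}. Balogh, Peres and Pete~\cite{BPP} asked whether a finitely generated group is amenable if and only if this holds for all $r$ on all of its Cayley graphs. Cayley graphs of virtually abelian groups are periodic, so Theorem~\ref{thm:plane} reduces the question, for groups containing $\Z^2$ with finite index, to a finite computation for each graph. The answer is negative, and one example is simple enough to check by hand.

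\begin{prop}
There is a $5$-regular Cayley graph of a virtually abelian group on which the critical probability of the two-neighbour model lies strictly between $0$ and $1$.
\end{prop}

\begin{proof}
On $\Z^2 \times \{\pm 1\} \times \{0,1\}$, join the four vertices at each site to one another, and join $(x,s,t)$ to $(x + se_i,-s,t)$ for $i \in \{1,2\}$. This is a Cayley graph of $(\Z^2 \rtimes C_2) \times C_2$. The first infection at $x$ requires infections at both $x + se_1$ and $x + se_2$, for some sign $s$. The family $\{ \{e_1,e_2\}, \{-e_1,-e_2\} \}$ is subcritical, so $p_c > 0$ by~\cite{BBPS}. Conversely, if $x + e_1$ and $x + e_2$ are fully infected, then two vertices at $x$ become infected, and then the other two. Hence a site that is never fully infected starts an infinite oriented path of such sites, which is almost surely impossible if $1 - p^4 < 1/2$.
\end{proof}

\subsection{Automata with several states}

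Toom~\cite{Toom} characterized the two-state monotone automata that are stable under small noise, and Hartarsky and Szab\'o~\cite{HS} showed how his method applies to subcritical bootstrap percolation. With more states much less is known. G\'acs and T\"orm\"a~\cite{GT} characterized stability for one-dimensional automata with totally ordered states. Their space-time diagrams are planar processes of the kind studied here in which all rules point backwards in time, and their criterion also involves interfaces between intermediate states. It is the closest precedent for Theorem~\ref{thm:plane}$(a)$ and~$(b)$.

De Menezes and Toom~\cite{MT} studied a three-state automaton that erases finite islands, but not in linear time, and showed that it is unstable. The family in Theorem~\ref{thm:five} is built on a similar slow erosion, but is stable. Finally, Salo, Theyssier and T\"orm\"a~\cite{STT} proved that percolation is undecidable for two-state growth rules that are \emph{not} monotone.

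\section{The stable sets of a periodic update family}\label{sec:games}

Let $R \ge 1$ bound the Euclidean norm of every site that appears in a rule, and let $B(x,r)$ denote a closed Euclidean ball. A site is \emph{full} in a set of vertices if all $m$ of its vertices belong to the set, and is a \emph{seed} if at least one of them belongs to $A$. Constants depend only on $\U$ unless stated otherwise, and $p$ is always sufficiently small.

A set $F$ of vertices is a \emph{fort} if $x + X$ meets $F$ for every $(x,i) \in F$ and $X \in \U_i$. Forts are the complements of closed sets, so a fort that avoids $A$ also avoids $[A]$.

Fix a phase $a$. Since $a$ is closed, every rule of a type outside $a$ contains a vertex whose type is outside $a$.

\begin{definition}
A \emph{defence} $\pi$ selects, for each $i \notin a$ and $X \in \U_i$, an element $(y,j) \in X$ with $j \notin a$. Its \emph{graph} has an edge $i \to j$, labelled $y$, for each selection.

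An \emph{attack} $\alpha$ consists of a non-empty set $I \subset [m] \setminus a$ and, for each $i \in I$, a rule $X_i \in \U_i$ that uses only types in $I \cup a$. Its \emph{graph} has an edge $i \to j$, labelled $y$, for each $(y,j) \in X_i$ with $j \in I$.

The \emph{displacement} of a walk is the sum of its labels. We write $\C(\pi)$ and $\C(\alpha)$ for the sets of displacements of the simple directed cycles, including loops.
\end{definition}

If we erase the cycles of a walk as they are completed, then fewer than $m$ edges remain at any time. Hence the displacement of the walk is always within $mR$ of the sum of the displacements of the erased cycles. We use this repeatedly, starting with the following lemma.

\begin{lemma}\label{lem:path}
Let $\alpha$ be an attack, let $D$ be a closed set, and let $(x,i) \notin D$ with $i \in I$. If $D$ contains $B(x,(n+2)mR) \times a$, then there are $c_1,\dots,c_n \in \C(\alpha)$ such that each of the points $x + c_1 + \dots + c_k$, for $0 \le k \le n$, is within $mR$ of a site that is not full in $D$.
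\end{lemma}

\begin{proof}
Since $D$ is closed, some vertex of $x + X_i$ is not in $D$, and its type must lie in $I$. Repeat this step. The resulting walk completes $n$ cycles within $(n+1)m$ steps.
\end{proof}

We need the positional determinacy of mean payoff games~\cite{EM,GKK}. In such a game two players move a token along the weighted edges of a finite directed graph with no sinks, and each position belongs to one of the players. One player maximizes the long-run average weight, and the other minimizes it. The theorem states that every starting position has a value, and that each player has a strategy, depending only on the current position, that guarantees the value from every starting position.

\begin{lemma}\label{lem:stable}
Let $u$ be a unit vector. Exactly one of the following holds.
\begin{itemize}
\item[$(a)$] Some defence $\pi$ satisfies $\<c,u\> \ge 0$ for all $c \in \C(\pi)$. In this case $u \in \S_a$. Moreover, for each $t \in \R$, the closure of $(\Z^d \times a) \cup \big( \{ \<x,u\> \le t \} \times [m] \big)$ has no type outside $a$ at any site with $\<x,u\> > t + mR$.
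\item[$(b)$] Some attack $\alpha$ satisfies $\<c,u\> < 0$ for all $c \in \C(\alpha)$. In this case $u \notin \S_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the following game. From a type $i \notin a$ the minimizer chooses $X \in \U_i$. The maximizer then chooses $(y,j) \in X$ with $j \notin a$, receives $\<y,u\>$, and play continues from $j$. If $\U_i$ is empty, give $i$ a loop of weight zero. If all values are non-negative, then the optimal strategy of the maximizer is a defence as in~$(a)$. Otherwise, the optimal strategy of the minimizer, restricted to the types reachable from a type of negative value, is an attack as in~$(b)$.

In case~$(a)$, every walk in the graph of $\pi$ has displacement $y$ with $\<y,u\> \ge -mR$. So the vertices that such walks reach from a vertex $(x,i)$ with $i \notin a$ and $\<x,u\> > t + mR$ form a fort that avoids the initial set. In case~$(b)$, Lemma~\ref{lem:path} with $n$ large shows that the closure of $(\Z^d \times a) \cup (\H_u \times [m])$ contains $\Z^d \times I$. The two conclusions are incompatible.
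\end{proof}

There are finitely many defences, so $\S_a$ is the intersection of the sphere with a finite union of closed rational polyhedral cones, as claimed in the introduction.

\section{An outline of the proofs}\label{sec:outline}

\subsection{The planar theorem}

If $\U$ is subcritical, then we follow one defence for a long distance before changing to another. After such a distance the bounded error from cycle erasure no longer matters, and we can compare $\U$ with a subcritical family that has one type. This argument, given in Section~\ref{sec:sub}, works in every dimension. So does the lower bound for critical families, in Section~\ref{sec:lower}.

The main difficulty is the upper bound. A half-plane in an unstable direction need not produce any full site; it produces only some set of types $b$ that is larger than the background $a$. We therefore use downward induction on $a$, so that a large region of $b$ can be \emph{promoted} to a full region by the random set. A promotion is extremely unlikely, and if we needed one for each row of a growing droplet then each step of the induction would add an exponential. The key point is that in the plane a single attack can cross a macroscopic distance with the help of seeds alone. Consequently $p^{-O(1)}$ promotions suffice to double the radius of a droplet, whatever its size. This is carried out in Section~\ref{sec:upper}.

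\subsection{The counterexamples}

In the family $\Q_k$ the promotions are really needed. Each type grows inside the previous one, in the opposite direction, so an existing droplet cannot promote the region ahead of it, and every doubling requires new seeds.

The family in Theorem~\ref{thm:five} has two types, each of which grows in parallel planes by a subcritical rule. Between them they destabilize a whole hemisphere, and by alternating between them a planar droplet can grow exponentially. However, each change of type erodes the droplet in the three remaining dimensions. A half-space can afford this erosion, but a finite droplet cannot. In Section~\ref{sec:five} we show that this is still true in the presence of the random set.

For Theorem~\ref{thm:undec} we let a finite seed run a counter machine. The obstacle is that a large full cube contains all translates of the computation at once. We arrange that this only blurs the zero tests, and use a machine that eventually works at a scale where the blurring is harmless.

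\section{Subcritical families}\label{sec:sub}

We use the fact that $p_c(\Z^d,\U') > 0$ for every subcritical family $\U'$ with one type. This was proved in~\cite{BBPS} for $d = 2$, and in~\cite{BBMSsub,HS} in general.

\begin{prop}\label{prop:sub}
If $\U$ is a subcritical $d$-dimensional periodic family, then $p_c(\Z^d,\U) > 0$.
\end{prop}

\begin{proof}
Let $a$ be a phase as in Definition~\ref{def:classes}. The interiors of the cones of Lemma~\ref{lem:stable}$(a)$ are dense in the interior of $\S_a$. By compactness there are therefore unit vectors $u_1,\dots,u_k$ meeting every open hemisphere, defences $\pi_1,\dots,\pi_k$, and a small $\eps > 0$, such that $\<c,u\> \ge 0$ for all $c \in \C(\pi_j)$ and $u \in B(u_j,2\eps)$. Let $N$ be large, and define the non-empty sets
\[
Z_j := \big\{ y \in \Z^d : N \le \|y\| \le N + R \text{ and } \<y,u\> > 0 \text{ for all } u \in B(u_j,\eps) \big\}.
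\]
When the displacement $y$ of a walk in the graph of $\pi_j$ first satisfies $\|y\| \ge N$, it lies in $Z_j$. Indeed, for $u \in B(u_j,\eps)$, cycle erasure applied to the vector $u - \eps y/\|y\|$ gives $\<y,u\> \ge \eps N - 2mR > 0$.

Let $\U'$ be the one-type family consisting of the sets $\{y_1,\dots,y_k\}$ with $y_j \in Z_j$ for each $j$. Every direction within $\eps$ of some $u_j$ is stable for $\U'$, so $\U'$ is subcritical. Let $A'$ be the set of sites within distance $N$ of a seed. It has finite range of dependence and density $O(p)$, so by~\cite{LSS} it is stochastically dominated by a product measure whose density tends to zero with $p$. Hence, for small $p$, the complement $G$ of the $\U'$-closure of $A'$ is non-empty with probability greater than $1/2$.

For each $x \in G$ there is an index $j(x)$ with $x + Z_{j(x)} \subset G$. Let $F$ be the set of vertices that can be reached from some $(x,i)$, with $x \in G$ and $i \notin a$, by a walk in the graph of $\pi_{j(x)}$ that stays at distance less than $N$ from $x$. One more step either extends such a walk or ends at a site of $G$, so $F$ is a fort. It avoids $A$, since $G$ avoids $A'$.
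\end{proof}

\section{Growing a droplet}\label{sec:upper}

In this section $d = 2$ and $\U$ is not subcritical. To treat parts~$(b)$ and~$(d)$ of Theorem~\ref{thm:plane} together, set $\lambda := 2$ if $\U$ is strongly supercritical, and $\lambda := 1/p$ otherwise.

We say that increasing events $F(L)$, indexed by a scale $L \ge 1$ and possibly by other parameters, have \emph{cost} $\Gamma \ge 1$ if
\[
\P_p\big( F(L) \big) \ge \max\big\{ e^{-\Gamma}, \, 1 - e^{\Gamma} L^{-c} \big\}
\]
for some constant $c > 0$. By Harris's inequality and the union bound, an intersection of $\lambda^{O(1)}$ such events, at scales within a factor $\lambda^{O(1)}$ of $L$, has cost $\lambda^{O(1)} \Gamma$.

The \emph{height} of a closed set of types $a$ is the largest $h$ for which there are closed sets $a = a_0 \subsetneq \dots \subsetneq a_h = [m]$. Set $\Gamma_0 := 1$, and $\Gamma_h := (\log 1/p)^{2^{h-1}}$ for $h \ge 1$. When we say that something happens \emph{inside} a ball, we mean that it happens using only the vertices of $A$ in that ball, together with the types of $a$ at all sites of that ball.

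\begin{prop}\label{prop:upper}
Let $a$ be a closed set of types of height $h$. There exists $M = \lambda^{O(1)}$ such that the events
\[
E_a(x,L) := \big\{ B(x,L) \text{ becomes full inside } B(x,ML) \big\}, \qquad x \in \R^2, \; L \ge 1,
\]
have cost $\lambda^{O(1)} \Gamma_h$.
\end{prop}

The case $h = 0$ is trivial. So fix a phase $a$ of height $h$, and assume that the proposition holds, with $M = M_0 \ge 1$, for all closed sets that strictly contain $a$. Since $\U$ is not subcritical, there is a closed semicircle $\{ u : \<u,e\> \ge 0 \}$, where $\|e\| = 1$, that avoids the interior of $\S_a$. If $\U$ is strongly supercritical, we choose it to avoid $\S_a$.

\begin{lemma}\label{lem:halfplane}
There exists $M_1 = \lambda^{O(1)}$ with the following property. For all $x \in \R^2$, $\rho \ge M_1$ and unit vectors $u$ with $\<u,e\> \ge -1/M_1$, there is an event of cost $\lambda^{O(1)} \Gamma_{h-1}$ at scale $\rho$, determined by $A$ on $B(x,M_1\rho)$, on which the following holds. If
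\[
P := \big\{ y \in B(x,M_1\rho) : \<y - x,u\> \le -\rho \big\}
\]
is full, then $B(x,\rho)$ becomes full inside $B(x,M_1\rho)$.
\end{lemma}

\begin{proof}
Let $C_0$ and $C_1$ be large constants, and set
\[
\theta := \lambda^{-C_0}, \qquad M_1 := C_1 M_0/\theta, \qquad \rho' := 2M_0\rho \qquad \text{and} \qquad n := \lceil \rho'/\theta \rceil.
\]
The other constants in this proof do not depend on $C_0$ or $C_1$.

The vector $u$ is within $\theta$ of some $u_0$ in our semicircle, and $u_0$ is a limit of directions outside $\S_a$. By Lemma~\ref{lem:stable}, and since there are finitely many attacks, there is an attack $\alpha$ such that $\C(\alpha)$ lies in an open half-plane and $\<c,u_0\> \le 0$ for all $c \in \C(\alpha)$. Fix a small constant $\eps > 0$, and call $c$ \emph{steep} if $\<c,u_0\> \le -\eps$. Two non-parallel cycle displacements cannot both be almost orthogonal to $u_0$, so the elements of $\C(\alpha)$ that are not steep are positive multiples of a single primitive vector $v$. If $\U$ is strongly supercritical then, by compactness, we can choose $\alpha$ so that every element is steep.

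We first show that all types in $I$ are very likely to be infected throughout $B(x,\rho')$. Suppose that some such vertex, at a site $x_0$, is not. Lemma~\ref{lem:path} gives a walk $x_k = x_0 + c_1 + \dots + c_k$ of length $n$, well inside $B(x,M_1\rho)$, each of whose points is within $mR$ of a site that does not become full. Since $P$ is full, $\<x_n - x,u\> \ge -\rho - mR$. Therefore
\[
\sum_{k=1}^n -\<c_k,u_0\> \le \rho' + \rho + mR + \theta mRn = O(\theta n),
\]
and only $O(\theta n)$ of the steps are steep. In the strongly supercritical case this is a contradiction if $C_0$ is large.

In the other case, subdivide each step that is not steep into steps equal to $v$, and keep the first $n$ steps of the new walk. The number of walks that can arise in this way is at most $O(\rho'^2) \exp\big( O(\theta \log(1/\theta)) n \big)$. Each point of the walk is within $2mR$ of a site that is not full in $A$. Since the steps lie in a fixed open half-plane, there are $\Omega(n)$ points of the walk whose balls of radius $2mR$ are disjoint. So a given walk has this property with probability at most $\exp(-p^{O(1)} n)$. If $C_0$ is large, the union bound shows that no such walk exists with probability at least
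\[
1 - O(\rho'^2) e^{-\theta n} \ge 1 - 1/\rho,
\]
and this is an increasing event.

Let $b$ be the smallest closed set of types containing $a \cup I$. If $B(x,\rho')$ has all types in $a \cup I$, then the ball $B(x,\rho' - mR) \supset B(x,M_0\rho)$ acquires all types in $b$. As $b$ has height at most $h - 1$, it only remains to intersect our event with $E_b(x,\rho)$.
\end{proof}

Next we apply the lemma along one side of a disc.

\begin{lemma}\label{lem:double}
For each $L \ge M_1^3$ there is a vector $v(L)$, of norm at most $\lambda^{O(1)} L$, with the following property. For each $x \in \R^2$ there is an event $G(x,L)$ of cost $\lambda^{O(1)} \Gamma_{h-1}$, determined by $A$ on $B(x,\lambda^{O(1)} L)$, on which the following holds. If $B(x,L)$ is full, then $B(x + v(L),2L)$ becomes full inside $B(x,\lambda^{O(1)} L)$.
\end{lemma}

\begin{proof}
Set $\rho := L/M_1^2$. If $y = x + Lu$ with $\|u\| = 1$, then every $z \in B(y,M_1\rho)$ with $\<z - y,u\> \le -\rho$ satisfies
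\[
\|z - x\|^2 \le L^2 - 2L\rho + M_1^2\rho^2 \le L^2.
\]
So we may apply Lemma~\ref{lem:halfplane} at $O(M_1^2)$ points that are $\rho/2$-dense in the arc $\{ x + Lu : \<u,e\> \ge -1/M_1 \}$. If all of the resulting events hold, then every site within $\rho/2$ of this arc becomes full.

Set $s := \rho/4$. We claim that the disc $B(x + se, L + s/M_1)$ is now full. Indeed, if it contains $z = x + (L+t)u$, where $t > 0$ and $\|u\| = 1$, then $t \le 2s$ and
\[
L + s/M_1 \ge \< z - x - se, u \> = L + t - s\<u,e\>,
\]
so $\<u,e\> \ge -1/M_1$. We have thus multiplied the radius by $1 + 1/(4M_1^3)$, and repeating the step $O(M_1^3)$ times doubles it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Set $L_j := 2^j M_1^3$ and, given $x_0 \in \R^2$, define $x_{j+1} := x_j + v(L_j)$. Let $J(x_0,k)$ be the event that $B(x_0,L_0)$ is full in $A$ and that $G(x_j,L_j)$ holds for all $j < k$. On this event $B(x_k,L_k)$ becomes full inside a ball of radius $\lambda^{O(1)} L_k$.

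Let $\Gamma' = \lambda^{O(1)} \Gamma_{h-1}$ be the cost in Lemma~\ref{lem:double}. Each of the first $O(\Gamma')$ events $G(x_j,L_j)$ has probability at least $e^{-\Gamma'}$, and the failure probabilities of the others sum to at most $1/2$. By Harris's inequality,
\[
\P_p\big( J(x_0,k) \big) \ge e^{-\Gamma}, \qquad \text{where} \qquad \Gamma = O\big( L_0^2 \log(1/p) + \Gamma'^2 \big) = \lambda^{O(1)} \Gamma_h,
\]
uniformly in $k$. We may assume that $\Gamma \ge \Gamma'$ and $e^{\Gamma} \ge \lambda$.

Given $x$ and $L$, let $k$ be minimal with $L_k \ge 2L$. For each $w \in B(0,L)$, choose $x_0 = x_0(w)$ so that $x_k = x + w$. Then $J(x_0(w),k)$ implies $E_a(x,L)$, for a suitable $M = \lambda^{O(1)}$. In particular $\P_p(E_a(x,L)) \ge e^{-\Gamma}$.

Now suppose that $L \ge e^{C\Gamma}$ for a large constant $C$. Choose $N := \lceil e^{\Gamma} \log L \rceil$ values of $w$ at mutual distances at least $L^{2/3}$, and let $k'$ be minimal with $L_{k'} \ge L^{1/2}$. The events $J(x_0(w),k')$ are independent, so one of them holds with probability at least $1 - 1/L$. For these $N$ values of $w$, the events $G(x_j,L_j)$ with $j \ge k'$ all hold with probability at least $1 - O(N e^{\Gamma} L^{-c/2})$. Hence $E_a(x,L)$ fails with probability at most $e^{O(\Gamma)} L^{-c/3}$. For $L < e^{C\Gamma}$ this bound is trivial.
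\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}$(a)$, $(b)$ and $(d)$]
Part~$(a)$ is Proposition~\ref{prop:sub}. For the others, apply Proposition~\ref{prop:upper} with $a = \emptyset$, and let $h$ be its height. Letting $L \to \infty$ shows that $p_c(\Z^2,\U) = 0$. The torus $\Z_n^2$ is covered by $O(M^2)$ discs of radius $n/(3M)$, so the union bound gives
\begin{equation}\label{eq:upper}
\log L_c(\U,p) \le \lambda^{O(1)} (\log 1/p)^{2^{h-1}}.
\end{equation}
This proves~$(b)$ and~$(d)$.
\end{proof}

\section{Clusters and lower bounds}\label{sec:lower}

Fix a phase $a$. For a finite set $K \subset \Z^d$, let $\<K\>$ be the set of sites that have a type outside $a$ in the closure of $(\Z^d \times a) \cup (K \times [m])$. Each new site of $\<K\>$ is within $R$ of an earlier one, because $a$ is closed. Also, if the sets $\<K_i\>$ are at mutual distances greater than $2R$, then their union is $\< \bigcup_i K_i \>$.

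Define \emph{clusters} inductively. A single site is a cluster, and the union of disjoint clusters $K_1$ and $K_2$ is a cluster if $\<K_1\>$ and $\<K_2\>$ are within distance $2R$. If $K$ is a cluster, then $\<K\>$ is connected by steps of length at most $2R$. The following is the usual argument of Aizenman and Lebowitz~\cite{AL}.

\begin{lemma}\label{lem:AL}
There is a constant $C$ such that the following holds for all integers $k \ge 2$ and all $D \ge 1$. If $\diam \<K\> \le D$ for every cluster with $|K| \le 2k$, and
\[
n := \Big\lfloor \tfrac12 \big( CD^d p \big)^{-k/d} \Big\rfloor \ge CD,
\]
then $L_c(\U,p) \ge n$.
\end{lemma}

\begin{proof}
Start with the seeds in $\Z_n^d$ as singletons, and merge clusters in pairs until some cluster has at least $k$ sites or no merge is possible. Since $n \ge CD$, each cluster that we form lifts to $\Z^d$. If the process stops with only small clusters, then the sets $\<K\>$ are separated and have diameter at most $D$, so they do not cover the torus and $A$ does not percolate. Otherwise the last cluster has between $k$ and $2k$ sites, and so some ball of radius $D$ contains $k$ seeds. This has probability at most $n^d (CD^d p)^k \le 1/2$.
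\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}$(c)$]
The upper bound is part~$(b)$. For the lower bound, choose a phase $a$ and a finite set $\T \subset \S_a$ that meets every open hemisphere, and positive weights with $\sum_{v \in \T} \lambda_v v = 0$. We use the weighted diameter of~\cite[Section~6]{BBMSlower},
\[
w(K) := \sum_{v \in \T} \lambda_v \max_{x \in K} \<x,v\>.
\]
It is translation-invariant and comparable to $\diam K$. It is also subadditive on intersecting sets, as one sees by placing the origin in the intersection. By Lemma~\ref{lem:stable}$(a)$ we have $w(\<K\>) \le w(K) + O(1)$, and hence
\[
w(K_1 \cup K_2) \le w(K_1) + w(K_2) + O(1)
\]
whenever two clusters merge. So $\diam \<K\> = O(|K|)$ for every cluster. Now apply Lemma~\ref{lem:AL} with $k$ a small multiple of $p^{-1/d}$.
\end{proof}

\subsection{New universality classes}

The family $\Q_k$ has types $1,\dots,k$. Set $s_j := (-1)^{j-1}$. A site that has type $j \ge 2$ acquires type $j - 1$. A site $(x,y) \in \Z^2$ acquires type $j$ if it has type $j - 1$ (there is no such condition when $j = 1$) and one of the following holds:
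\begin{itemize}
\item[(i)] the three sites $(x - s_j,y')$ with $|y' - y| \le 1$ all have type $j$;
\item[(ii)] some site $(x - s_j,y')$ with $|y' - y| \le 2$ has type $\min\{j+1,k\}$.
\end{itemize}
The closed sets of types are the initial segments of $[k]$, so $\Q_k$ is an automaton with $k+1$ ordered states. Note that if type $1$ is present everywhere, then the remaining types evolve by a mirror image of $\Q_{k-1}$.

Let $N_k(L)$ be the least number of full sites whose closure under $\Q_k$ meets at least $L$ columns.

\begin{lemma}\label{lem:columns}
$N_k(L) \ge (\log L)^{k-1-o(1)}$ as $L \to \infty$.
\end{lemma}

\begin{proof}
This is trivial for $k = 1$, so let $k \ge 2$. We start from full sites, so the rules $j \Rightarrow j - 1$ are never needed.

We first observe that an empty column is a barrier. Suppose that the closure of the initial sites in columns at most $c'$ misses a column $c \le c'$. Then the other initial sites have no effect on columns at most $c$. Indeed, the first infection in column $c$ must be of type $1$, and so must come from column $c - 1$, while the rules in earlier columns do not look beyond column $c$.

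Take $n = N_k(L)$ full sites whose closure meets $L$ columns. We may assume that $n \le (\log L)^k$. Each maximal run of non-empty columns begins with an initial site, so after a translation column $-1$ is empty and columns $0,\dots,\lceil L/n \rceil - 1$ are not. Let $r$ be a positive integer with $r' := 20nr < L/n$. We claim that at least $N_{k-1}(r)$ initial sites lie in the columns $(r,r']$.

Suppose not, and discard the initial sites to the right of column $r'$. By the observation, columns $0,\dots,r'$ are still non-empty in the closure. The closure of the initial sites in $(r,r']$ under the mirror image of $\Q_{k-1}$ meets fewer than $r$ columns, and so misses some column $c \in (r,2r]$. By the mirror image of the observation, the initial sites further to the left do not change this closure in columns at least $c$. Hence at most $3r$ of the columns $0,\dots,r'$ contain type $2$.

Now follow the sites of type $1$ from column $0$ to column $r'$. Each maximal interval of them in one column gives rise to at most one interval in the next, so there are never more than $n$ intervals. Apart from initial sites, the number of sites of type $1$ therefore increases by at most $4n$ after a column that contains type $2$, and decreases by at least $1$ after any other column. It follows that $0 \le n + 12nr - (r' - 3r)$, which is false. This proves the claim.

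There are $\Omega(\log L/\log\log L)$ disjoint intervals $(r,20nr]$ with $\sqrt{L} \le r$ and $20nr < L/n$. The lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $a = \{1,\dots,j-1\}$, and let $u = (u_1,u_2)$. If $s_j u_1 > |u_2|$, then rule~(i) for type $j$ is an attack as in Lemma~\ref{lem:stable}$(b)$. If $2|u_2| > |u_1|$, then for each type $i \ge j$ choose a rule of the form~(ii) whose offset has negative inner product with $u$. The only edges of weight zero in this attack go from a type $i$ to $i - 1$, so every cycle is negative. Hence $\S_a$ avoids the closed semicircle $\{ s_j u_1 \ge 0 \}$, and $\Q_k$ is strongly supercritical. The upper bounds now follow from~\eqref{eq:upper}, with $\lambda = 2$ and $h = k$.

For the lower bounds take $a = \emptyset$. If $K$ is a cluster of $n < N_k(L)$ sites, then $\<K\>$ meets fewer than $L$ columns and has at most $n(4L+1)$ sites in each of them. Since it is connected, its diameter is $O(nL^2)$. Taking $L = p^{-1/10}$ in Lemma~\ref{lem:columns}, and applying Lemma~\ref{lem:AL} to clusters of $(\log 1/p)^{k-1-o(1)}$ sites, we obtain $\log L_c \ge (\log 1/p)^{k-o(1)}$.

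Finally, let $k = 2$, and suppose that $K \subset [0,\ell]^2$. Type $1$ never appears to the left of column $0$, and type $2$ never appears to the right of column $\ell$. So the set of sites of type $1$ widens by at most $4$ per column until column $\ell + 1$, and is then eroded. Hence $\diam \<K\> = O(\ell + 1)$, and by induction a cluster of $n$ sites has $\diam \<K\> \le C^n$ for some constant $C$. Applying Lemma~\ref{lem:AL} to clusters of size a small multiple of $\log 1/p$ gives $\log L_c = \Omega\big( (\log 1/p)^2 \big)$.
\end{proof}

\section{A supercritical family that does not percolate}\label{sec:five}

Write the sites of $\Z^5$ as $(x,z)$, with $x \in \Z^2$ and $z \in \Z^3$, and write $z \sim z'$ for adjacency in $\Z^3$. The family $\U$ has types $s \in \{+1,-1\}$. A site $(x,z)$ acquires type $s$ if one of the following holds:
\begin{itemize}
\item[(i)] both $(x + (1,s),z)$ and $(x + (1,2s),z)$ have type $s$;
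\item[(ii)] all six sites $(x,z')$ with $z' \sim z$ have type $-s$.
\end{itemize}
The family $\U'$ has one more rule: $(x,z)$ acquires type $s$ if $(x + (1,0),z)$ has type $s$.

By~(ii), the only phase of either family is $\emptyset$. If $u_1 < 0$, choose $s$ with $su_2 \le 0$. Starting from a full half-space $\H_u$, type $s$ fills the lattice by~(i), and then type $-s$ does so by~(ii). So both families are supercritical. If $u_1 \ge 0$ then $\H_u - e_1 \subset \H_u$, so the $\U$-closure of the half-space is mapped into itself by translation by $-e_1$, and is therefore closed under the extra rule. Thus the two families act identically on half-spaces.

Under $\U'$, a full site fills its line in direction $e_1$ on the torus, so $L_c(\U',p) \le p^{-O(1)}$. To prove Theorem~\ref{thm:five} it remains to show the following.

\begin{prop}\label{prop:five}
$p_c(\Z^5,\U) > 0$.
\end{prop}

The proof is a multi-scale argument. Within each plane we steer around obstacles with slopes that become slightly more restricted at each scale, as in~\cite{BBPS}. The new feature is that the danger zone of an obstacle grows exponentially with the number of changes of type. We compensate by using the three transverse dimensions to tolerate many obstacles at each scale.

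\subsection{Avoiding obstacles in a plane}

For $0 \le \beta \le 1/4$, an \emph{$(s,\beta)$-path} from $x \in \R^2$ is the graph of a Lipschitz function $f$ on $[x_1,\infty)$ with $f(x_1) = x_2$ and $sf' \in [1+\beta,2-\beta]$ almost everywhere. For $Y \subset \R^2$, let $h_\beta(Y)$ be the set of $x$ such that, for at least one sign $s$, every $(s,\beta)$-path from $x$ meets $Y$. Let $Y^r$ be the closed $r$-neighbourhood of $Y$. The map $h_\beta$ is increasing, $Y \subset h_\beta(Y)$, and $h_\beta(\emptyset) = \emptyset$.

If $Z$ is given as a union of discs, then $\Lambda Z$ denotes the union of the concentric discs with radii multiplied by $\Lambda$.

\begin{lemma}\label{lem:dodge}
Let $\eps > 0$ with $\beta + \eps \le 1/4$, let $M' \ge 1$, and let $\Lambda \ge 20M'/\eps$. Let $Z$ be a union of discs of radius at most $S/\Lambda^2$, such that each ball of radius $5S$ contains at most $M'$ of their centres. Then, for every $Y \subset \R^2$,
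\[
h_\beta(Y \cup Z) \subset h_{\beta+\eps}(Y^{2S}) \cup \Lambda Z.
\]
\end{lemma}

\begin{proof}
Let $x$ lie outside the right-hand side, fix $s$, and let $\gamma$ be an $(s,\beta+\eps)$-path from $x$ that avoids $Y^{2S}$. We construct a polygonal path from $x$ whose segments have horizontal length $S$, and whose vertices lie outside $\Lambda Z$ and within vertical distance $\eps S$ of $\gamma$.

Give the next segment the slope of the corresponding chord of $\gamma$, plus a perturbation $\theta$. We take $\theta \in [0,\eps]$ if the current vertex is below $\gamma$, and $\theta \in [-\eps,0]$ otherwise. At most $M'$ discs are relevant. Each of them subtends an angle at most $\pi/\Lambda$ at the current vertex, and so meets the segment for a set of $\theta$ of measure at most $16/\Lambda$. Its dilate contains the next vertex for a set of $\theta$ of measure at most $2/\Lambda$. Since $18M'/\Lambda < \eps$, a suitable $\theta$ exists.

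The result is an $(s,\beta)$-path that avoids $Z$. It stays within $2S$ of $\gamma$, so it also avoids $Y$.
\end{proof}

\subsection{The renormalization}

Fix a large integer $K$, and set $M := \lfloor K^2/10^5 \rfloor$ and $J := 6K$. Let $\beta_0 := 0$ and $S_0 := 1$, and define
\[
\beta_{n+1} := \beta_n + 2^{-n-3}, \quad \Lambda_n := 640M \cdot 2^{n+3}, \quad \Theta_n := (2\Lambda_n)^{J^{n+1}}, \quad S_{n+1} := \Theta_n^4 S_n.
\]
Let $\Phi_n$ be the $J^n$-fold iterate of the map $Y \mapsto h_{\beta_n}(Y^{S_n})$.

\begin{lemma}\label{lem:iterate}
Let $Z$ be a union of discs with radii between $S_n$ and $2\Theta_n S_n$, such that each ball of radius $S_{n+1}$ contains at most $32M$ of their centres. Then, for every $Y \subset \R^2$,
\[
\Phi_n^J(Y \cup Z) \subset \Phi_{n+1}(Y) \cup \Theta_n Z.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dodge} a total of $J^{n+1}$ times, with $S = S_{n+1}/5$. At each step, passing to the $S_n$-neighbourhood at most doubles the radii, and the lemma then multiplies them by $\Lambda_n$. They never exceed $2\Theta_n^2 S_n \le S/\Lambda_n^2$, and we have $S_n + 2S \le S_{n+1}$.
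\end{proof}

An \emph{$n$-box} is a pair $(Q,z)$, where $Q$ is a half-open square of the grid $S_n\Z^2$ and $z \in \Z^3$. For $c \in \Z^3$, let $V_c := Kc + \{0,\dots,K-1\}^3$, and let $V_c^+$ be the union of $V_c$ and the $26$ such cubes around it. A $0$-box is \emph{bad} if it contains a seed. An $(n+1)$-box $(Q,c)$ is \emph{bad} if there are more than $M$ bad $n$-boxes $(Q',z)$ with $Q' \subset Q$ and $z \in V_c^+$. Let $B^n_z \subset \R^2$ be the union of the squares $Q$ for which $(Q,z)$ is a bad $n$-box.

Now define subsets of $\R^2$ by $D^{n,0}_z := \emptyset$ and
\[
D^{n,j+1}_z := \bigcap_{z' \sim z} \Phi_n\big( B^n_z \cup D^{n,j}_{z'} \big).
\]
These sets increase with $j$, and we write $D^n_z$ for their union. The following lemma connects them with the process.

\begin{lemma}\label{lem:level0}
If a vertex at $(x,z)$ belongs to $[A]$, then $x \in D^0_z$.
\end{lemma}

\begin{proof}
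Rounding down the heights of an $(s,0)$-path from a lattice point gives a lattice path with steps $(1,s)$ and $(1,2s)$. If this path contains no vertex of type $s$, then rule~(i) cannot give type $s$ to its first point. So the closure under~(i) of a set of vertices lying over $Y \subset \Z^2$, in one plane, lies over $\Phi_0(Y)$. The lemma follows by induction on the number of rounds, where a round consists of applying~(ii) once at all sites and then taking the closure under~(i).
\end{proof}

Fix a level $n$. Say that $w \in \Z^3$ is \emph{$r$-clear at $x$} if $\dist(x,B^n_w) > r$. Say that $z \in V_c$ is \emph{$r$-free at $x$} if at least $99\%$ of the points of $V_c^+$ can be reached from $z$ by a path in $V_c^+$ that has at most $J$ steps and whose points are all $r$-clear at $x$. Let $N^n_z$ be the set of $x$ at which $z$ is not $(\Theta_n S_n)$-free.

\begin{lemma}\label{lem:renorm}
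If $z \in V_c$, then $D^n_z \subset D^{n+1}_c \cup N^n_z$.
\end{lemma}

\begin{proof}
Set $r := \Theta_n S_n$ and $r' := 5\Theta_n r$. We prove by induction on $j$ that
\[
D^{n,j}_z \subset D^{n+1,j+1}_c \cup N^n_z
\]
for all $c$ and all $z \in V_c$. This is trivial for $j = 0$. For the induction step, let $x \notin D^{n+1,j+2}_c \cup N^n_z$. Then there exists $c' \sim c$ such that
\[
x \notin \Phi_{n+1}(Y), \qquad \text{where} \qquad Y := B^{n+1}_c \cup D^{n+1,j+1}_{c'}.
\]
Note that $Y$ contains the $S_{n+1}$-neighbourhood of $B^{n+1}_{c'}$, and that $x \notin Y$. Hence at most $16M$ points of $V_{c'}^+$ fail to be $r'$-clear at $x$.

Join a uniformly random point of $V_{c'}$ to an independent uniformly random point of $V_{c'}^+$ by changing the three coordinates in turn. This path has at most $J$ steps, and it visits a given point with probability at most $3/K^2$. Since $48M/K^2 < 1/200$, Markov's inequality shows that at least half of the points of $V_{c'}$ are $r'$-free at $x$. These make up more than $1\%$ of $V_c^+$, and $z$ is $r$-free at $x$. So there is a path $z = z_0,\dots,z_\ell = z^*$ in $V_c^+$, with $1 \le \ell \le J$, whose points are $r$-clear at $x$, and which ends at a point $z^* \in V_{c'}$ that is $r'$-free at $x$.

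Applying the definition of $D^{n,j+1}$ along this path, and then the induction hypothesis at $z^*$, we obtain
\[
D^{n,j+1}_z \subset \Phi_n^J\Big( \bigcup_{i < \ell} B^n_{z_i} \cup D^{n,j}_{z^*} \Big) \subset \Phi_n^J\Big( Y \cup \bigcup_{i < \ell} B^n_{z_i} \cup N^n_{z^*} \Big).
\]
We now cover the part of this last union that lies outside $Y$ by two families of discs.

First, for each bad $n$-box $(Q,z_i)$ with $Q \not\subset B^{n+1}_c$, take the disc of radius $S_n$ about the centre of $Q$. Since $z_i$ is $r$-clear at $x$, its $\Theta_n$-dilate does not contain $x$.

Second, every point of $N^n_{z^*}$ is within $r$ of a square $Q$ such that $(Q,w)$ is a bad $n$-box for some $w \in V_{c'}^+$. If $Q \subset B^{n+1}_{c'}$, then the point lies in $Y$. For each of the other such boxes, take the disc of radius $2r$ about the centre of $Q$, provided that it meets $N^n_{z^*}$. Since $z^*$ is $r'$-free at $x$, the set $N^n_{z^*}$ avoids $B(x,r' - r)$. So the centre of the disc is at distance at least $r' - 3r > 2\Theta_n r$ from $x$, and again the $\Theta_n$-dilate does not contain $x$.

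Each square of the grid $S_{n+1}\Z^2$ contains at most $M$ centres from each family. Hence Lemma~\ref{lem:iterate} applies to the union $Z$ of all of these discs, and gives $D^{n,j+1}_z \subset \Phi_{n+1}(Y) \cup \Theta_n Z$. This set does not contain $x$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Let $q_n$ be the probability that a given $n$-box is bad. By induction, this event for $(Q,z)$ depends only on the seeds in $Q \times \big( K^n z + [-2K^n,3K^n)^3 \big)$. So these events are independent for distinct boxes whose $z$-coordinates are congruent modulo $5$, and therefore
\[
q_{n+1} \le \big( 27K^3 \Theta_n^8 \, q_n \big)^{\lceil M/125 \rceil}.
\]
Choose $K$ so large that $M/125 \ge 4J$. Since $\log \Theta_n = O\big( (n+1) J^n \big)$, for each sufficiently large constant $\kappa$ we have $27K^3 \Theta_n^8 \le \exp\big( \kappa (2J)^n/2 \big)$ for all $n$. If $2p \le e^{-\kappa}$, it follows by induction that $q_n \le \exp\big( -\kappa (2J)^n \big)$.

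Hence, with probability at least $1 - \sum_n O(K^3 \Theta_n^2 q_n) > 1/2$, for every $n$ all points of $V_0^+$ are $(\Theta_n S_n)$-clear at the origin. We claim that on this event no vertex at $(0,0)$ is ever infected. If one were, then it would be infected by a finite subset of $A$, and we may replace $A$ by this subset without destroying the event. By Lemmas~\ref{lem:level0} and~\ref{lem:renorm} we would then have $0 \in D^n_0$ for all $n$. But each bad $n$-box is counted by at most $27 < M$ of the $(n+1)$-boxes, so for large $n$ there are no bad $n$-boxes, and then $D^n_0$ is empty.
\end{proof}

\section{Undecidability}\label{sec:undec}

A \emph{program} consists of a finite set of control states and a finite set of instructions, each leading from one control state to another. An instruction is either a \emph{move}, which adds a vector in $\{-2,\dots,2\}^5$ to a vector of five counters, or a \emph{test} of one counter. An \emph{$L$-run} starts in any control state, with the counters in $[0,L]^5$, and follows instructions non-deterministically. A move is allowed if all counters remain non-negative, and a test is allowed if the counter being tested is at most $L$.

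By Minsky's theorem~\cite{Minsky}, it is undecidable whether a deterministic two-counter machine halts when started with both counters equal to zero. We may assume that the machine begins by incrementing both counters. The idea of restarting a simulation with ever larger resources, so as to tolerate errors, is familiar from the theory of lossy counter machines~\cite{Mayr}.

\begin{lemma}\label{lem:program}
Given a two-counter machine $\M$, one can construct a program with the following properties.
\begin{itemize}
\item[$(a)$] If $\M$ does not halt, then there is a $0$-run in which all five counters are unbounded.
\item[$(b)$] If $\M$ halts, then for each $L$ the counters are bounded uniformly over all $L$-runs.
\end{itemize}
\end{lemma}

\begin{proof}
Call the counters $U$, $V$, $X$, $Y$ and $T$. To \emph{empty} a counter is to run a loop that decreases it by one, while making specified changes to the other counters, and that can be left only through a test of that counter. The program alternates between two stages.

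In the \emph{reset} stage we add one to $V$, and empty $X$, $Y$ and $U$ into $V$. We then empty $V$, adding two to $U$ and one to $T$ for each unit removed.

In the \emph{simulation} stage we run $\M$ from its initial state, storing its counters in $X$ and $Y$ as multiples of $U$, and subtracting one from $T$ for each instruction of $\M$. To increment $X$, we empty $U$ while adding each unit to both $V$ and $X$, and then empty $V$ back into $U$. To decrement $X$ we do the same, but subtract each unit from $X$. A zero test of $\M$ is a test of $X$, and $Y$ is treated in the same way. Between instructions of $\M$ the program may return to the reset stage through a test of $T$.

If $\M$ does not halt, consider the $0$-run that starts with a reset and simulates $\M$ until $T = 0$ in each round. The value of $U$ at least doubles in each round, which proves~$(a)$.

Suppose that $\M$ halts after $t$ instructions, and consider an $L$-run with $L \ge 1$. Each loop decreases a counter, and each simulated instruction decreases $T$. So, from any given position, the counters stay bounded, in terms of their present values, until the next reset is completed. Now consider a reset that was entered through a test of $T$, and suppose that its last loop is executed $k$ times. At the end of it,
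\[
X,Y,V \le L, \qquad k \le T \le k + L \qquad \text{and} \qquad 2k \le u := U + V \le 2k + 2L.
\]
In the simulation that follows, $U + V$ remains equal to $u$, and each emptying of $U$ moves between $u - 2L$ and $u$ units. Hence, after $j \le t$ correctly simulated instructions, $X$ and $Y$ are within $(2j+1)L$ of $u$ times the counters of $\M$.

If $k > (2t+3)L$, it follows that the program can neither pass a zero test on a positive counter of $\M$, nor complete the decrement of a zero counter. Nor can it return to the reset stage, since $T \ge k - t > L$. So the run ends within this simulation stage. Thus every such reset, except possibly the last, ends with all counters bounded in terms of $t$ and $L$, and~$(b)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given $\M$, we build a family whose types are the control states of the program of Lemma~\ref{lem:program}, together with types $W$, $O$ and $H_1,\dots,H_5$. A site $x \in \Z^5$ acquires:
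\begin{itemize}
\item type $W$, if a site within $\ell^\infty$-distance $2$ has a control type, or if two nearest neighbours of $x$ have type $W$;
\item type $O$, if it has type $W$ and some $x - e_j$ has type $O$;
\item type $H_i$, if it has type $W$ and some $x - e_j$ with $j \ne i$ has type $H_i$;
\item type $q'$, if it has type $O$ and $x - v$ has type $q$, for a move from $q$ to $q'$ that adds $v$;
\item type $q'$, if it has types $q$ and $H_i$, for a test of counter $i$ from $q$ to $q'$;
\item every type, if it has all of $H_1,\dots,H_5$.
\end{itemize}

Suppose that $\M$ does not halt, and that the origin is full. The two-neighbour closure of a connected set is its bounding box. So, as the $0$-run of Lemma~\ref{lem:program}$(a)$ is traced out by the control types, $W$ fills a box that contains the origin and the next position of the run. Type $O$ fills the non-negative part of this box, and $H_i$ fills the face $x_i = 0$ of that part. Hence the run never stops, and $W$ and $O$ fill $\N^5$. On the torus, one full site therefore gives types $W$ and $O$ to every site, after which $H_i$ fills each hyperplane $\{x_i = c\}$ that contains a full site. It follows that $L_c(\U,p) \le p^{-O(1)}$.

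Suppose instead that $\M$ halts, and start with the cube $[0,L]^5$ full. Then $O$ stays in $\N^5$, and $H_i$ stays in $\N^5 \cap \{x_i \le L\}$, so the last rule acts only in the cube. Control types therefore appear only at positions of $L$-runs. These form a bounded set, so $W$ is confined to a box, and the closure is finite. Taking $a = \emptyset$, it follows by induction on $k$ that $\diam \<K\>$ is bounded over all clusters with $|K| \le 2k$. By Lemma~\ref{lem:AL}, we have $L_c(\U,p) = \Omega(p^{-k/5})$ for every fixed $k$.

Thus the critical length is polynomial if and only if $\M$ does not halt.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J.L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

\bibitem{BBMSlower} P. Balister, B. Bollob\'as, R. Morris and P. Smith, \emph{Universality for monotone cellular automata}, arXiv preprint, 2022.

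\bibitem{BBMSupper} P. Balister, B. Bollob\'as, R. Morris and P. Smith, \emph{The critical length for growing a droplet}, arXiv:2203.13808.

\bibitem{BBMSsub} P. Balister, B. Bollob\'as, R. Morris and P. Smith, \emph{Subcritical monotone cellular automata}, Random Structures Algorithms \textbf{64} (2024).

\bibitem{BBPS} P. Balister, B. Bollob\'as, M. Przykucki and P. Smith, \emph{Subcritical $\U$-bootstrap percolation models have non-trivial phase transitions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7385--7411.

\bibitem{BPP} J. Balogh, Y. Peres and G. Pete, \emph{Bootstrap percolation on infinite trees and non-amenable groups}, Combin. Probab. Comput. \textbf{15} (2006), 715--730.

\bibitem{BDMS} B. Bollob\'as, H. Duminil-Copin, R. Morris and P. Smith, \emph{Universality for two-dimensional critical cellular automata}, Proc. Lond. Math. Soc. \textbf{126} (2023), 620--703.

\bibitem{BSU} B. Bollob\'as, P. Smith and A. Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. \textbf{24} (2015), 687--722.

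\bibitem{CLR} J. Chalupa, P.L. Leath and G.R. Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{EM} A. Ehrenfeucht and J. Mycielski, \emph{Positional strategies for mean payoff games}, Internat. J. Game Theory \textbf{8} (1979), 109--113.

\bibitem{vE} A.C.D. van Enter, \emph{Proof of Straley's argument for bootstrap percolation}, J. Stat. Phys. \textbf{48} (1987), 943--945.

\bibitem{GT} P. G\'acs and I. T\"orm\"a, \emph{Stable multi-level monotonic eroders}, Theory Comput. Syst. \textbf{66} (2022), 322--353.

\bibitem{GKK} V.A. Gurvich, A.V. Karzanov and L.G. Khachiyan, \emph{Cyclic games and an algorithm to find minimax cycle means in directed graphs}, USSR Comput. Math. Math. Phys. \textbf{28} (1988), 85--91.

\bibitem{HS} I. Hartarsky and R. Szab\'o, \emph{Subcritical bootstrap percolation via Toom contours}, Electron. Commun. Probab. \textbf{27} (2022).

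\bibitem{LSS} T.M. Liggett, R.H. Schonmann and A.M. Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

\bibitem{Mayr} R. Mayr, \emph{Undecidable problems in unreliable computations}, Theoret. Comput. Sci. \textbf{297} (2003), 337--354.

\bibitem{MT} M.L. de Menezes and A. Toom, \emph{A non-linear eroder in presence of one-sided noise}, Braz. J. Probab. Stat. \textbf{20} (2006), 1--12.

\bibitem{Minsky} M.L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{STT} V. Salo, G. Theyssier and I. T\"orm\"a, \emph{Cellular automata and bootstrap percolation}, Theoret. Comput. Sci. \textbf{924} (2022), 34--45.

\bibitem{Sch} R.H. Schonmann, \emph{On the behavior of some cellular automata related to bootstrap percolation}, Ann. Probab. \textbf{20} (1992), 174--193.

\bibitem{Toom} A.L. Toom, \emph{Stable and attractive trajectories in multicomponent systems}, in: Multicomponent Random Systems, Dekker, 1980, 549--575.

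\end{thebibliography}

\end{document}
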